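\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Optimal genus inequalities]{Optimal genus inequalities for valued function fields and a bound on sums of four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

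\begin{abstract}
Grimm and Manzano-Flores showed that, in the reduction of a curve over a discretely valued field of residue characteristic zero, a component without rational point counts in the genus inequality with its genus increased by one. We show that the correct increment is $d-1$, where $d$ is the least degree of a closed point on the component. A second inequality weights each component by its index and its ramification index. Both hold for all valuations. Over a henselian field with perfect residue field we prove a converse: for curves with a rational point, the first inequality is the only restriction on the residue curves. As an application, the optimal bound on the second Pfister index of a function field of genus $g$ over $\RR(X)\ls{t_1}\ldots\ls{t_n}$ is $n\lfloor g/2\rfloor$ in the real case and $n\lfloor (g+1)/2\rfloor$ in the nonreal case. This answers a question of the same authors.
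\end{abstract}

\maketitle

\noindent\textit{Classification (MSC 2020):} 11E25, 12D15, 12J10, 14H05, 14H25

\section{Introduction}

By a theorem of Pfister, the nonzero sums of $2^\ell$ squares in a field $F$ form a group. The $2$-logarithm of its index in the group of nonzero sums of $2^{\ell+1}$ squares is the \textit{$\ell$-th Pfister index} $\rho_\ell(F)$. For function fields of hyperelliptic curves over $\RR\ls{t_1}\ldots\ls{t_n}$, Becher and Van Geel \cite{BVG} bounded $\rho_1$ in terms of the genus. In \cite{BGVG}, this index was related to the valuations of $F$ whose residue fields are function fields of curves without real points. One is thus led to ask which residue curves a curve of given genus can have.

We fix some notation. Let $E/k$ be a function field in one variable, with field of constants $k'$. We write $g(E)$ for its genus, $d(E)$ for the least degree of a place of $E/k'$, and $i(E)$ for its \textit{index}, the greatest common divisor of these degrees. We put
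$$\mu(E/k)=[k':k]\,\bigl(g(E)+d(E)-1\bigr).$$
Now let $v$ be a valuation on a field $K$ with residue field $k$. Let $F/K$ be a function field in one variable of genus $g$, with $K$ relatively algebraically closed in $F$. We denote by $\Omega=\Omega_v(F)$ the set of extensions $w$ of $v$ to $F$, up to equivalence, whose residue field $\kappa_w$ is transcendental over $k$. For $w\in\Omega$, the extension $\kappa_w/k$ is a function field in one variable. Let $k_w$ be its field of constants and put
$$e_w=[wF:vK],\quad f_w=[k_w:k],\quad g_w=g(\kappa_w),\quad d_w=d(\kappa_w),\quad i_w=i(\kappa_w).$$
Let $\Omega^{\rm r}$ and $\Omega^{\rm n}$ consist of the $w$ with $\kappa_w$ real, respectively nonreal, and let $\Omega^{\rm n/r}$ consist of the $w\in\Omega^{\rm n}$ with $k_w$ real.

Building on work of Becher and Grimm \cite{BG}, Grimm and Manzano-Flores \cite[Theorems 4.5 and 4.7]{GM} proved for discrete $v$ of residue characteristic zero that
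\begin{equation}\label{old}
\sum_{w\in\Omega}f_wg_w+|\{w\in\Omega\mid d_w\geq2\}|\leq g+1,
\end{equation}
and that the bound drops to $g$ if $v$ is henselian, $F$ is real and only $\Omega^{\rm n/r}$ is counted in the second term. Here every curve without rational point receives the same additional weight $1$. Our main result replaces it by a weight that grows with the degrees of the points.

Let $d_v(F)$ be the least value of $[\kappa_u:k]$, where $u$ runs over all extensions of $v$ to $F$. By composing valuations one sees that $d_v(F)\leq d(F)$, and that $d_v(F)\leq f_wd_w$ for all $w\in\Omega$.

\begin{thm*}[Theorems \ref{index}, \ref{degree} and \ref{real}]
For every valuation $v$ on $K$,
\begin{align}
\sum_{w\in\Omega}e_wf_w\,(g_w+i_w-1)&\leq g+i(F)-1,\tag{A}\\
\sum_{w\in\Omega}f_w\,(g_w+d_w-1)&\leq g+d_v(F)-1.\tag{B}
\end{align}
If $v$ is henselian and $F$ is real, then for every $w_0\in\Omega^{\rm n}$,
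\begin{equation}
\sum_{w\in\Omega^{\rm r}}f_wg_w+\sum_{w\in\Omega^{\rm n}}f_w\,(g_w+d_w-1)\leq g+\tfrac12f_{w_0}d_{w_0}-1.\tag{C}
\end{equation}
\end{thm*}

The inequalities of \cite{GM} follow, see Corollary \ref{uniform}. The weights in (B) cannot be increased for any residue curve, because (B) has a converse.

\begin{thm*}[Theorem \ref{converse}]
Let $v$ be nontrivial and henselian, with $k$ perfect. Let $E_1,\ldots,E_s$ be function fields in one variable over $k$. They are the residue fields of distinct extensions of $v$ to some function field $F/K$ of genus $g$ with a rational place if and only if $\sum_j\mu(E_j/k)\leq g$.
\end{thm*}

We also characterize the least possible genus when no rational place is required. Over $\RR\ls t$ and $\mathbb C\ls t$, inequality (A) has a similar converse with prescribed ramification indices (Proposition \ref{ramified}). Example \ref{nomerge} shows that the factor $e_w$ cannot be inserted in (B).

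For function fields of genus $g$ over $\RR(X_1,\ldots,X_{\ell-1})\ls{t_1}\ldots\ls{t_n}$, it is shown in \cite{GM} that $\rho_\ell\leq n(g+1)$, that $\rho_\ell\leq ng$ in the real case, and that both bounds are optimal for $\ell=1$. Question 5.6 of that paper asks for the optimal bounds when $\ell=2$.

\begin{thm*}[Theorem \ref{four}]
The largest value of $\rho_2(F)$ for a function field $F$ of genus $g$ over $\RR(X)\ls{t_1}\ldots\ls{t_n}$ is $n\lfloor\frac{g+1}2\rfloor$ among nonreal $F$ and $n\lfloor\frac g2\rfloor$ among real $F$.
\end{thm*}

The same upper bounds hold for all $\ell\geq2$, but we do not claim that they are attained for $\ell\geq3$. For curves with a rational point, Theorem \ref{general} expresses the optimal bound for every $\ell\geq2$ through a single invariant of the residue field.

Our proofs follow the method behind the classical genus inequalities of Mathieu \cite{Mathieu}, Matignon \cite{Mat} and Green, Matignon and Pop \cite{GMP}: reduce a large Riemann--Roch space, and use that the special fibre is connected. The inequalities of \cite{Mat,GMP} already involve $e_w$, $f_w$ and a defect, but not the degrees of points. For discrete $v$, algebraically closed $k$ and $i(F)=1$, inequality (A) follows from Lorenzini's work on arithmetical graphs \cite{Lo}. For $F=K(X)$, both (A) and (B) amount to Ohm's ruled residue theorem \cite{Ohm}. Variants of that theorem for conics, elliptic and hyperelliptic curves are in \cite{GB,BGM,GuM}. Counting edges of the reduction graph from a chosen root is an idea of \cite{BG,GM}. We need neither regular models nor cohomological flatness.

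\section{Dimensions of reduced vector spaces}\label{S:dim}

A $K$-subspace of $F$ may lose dimension under reduction. In this section we bound the loss. The bound is a form of the comparison between vector space defect and henselian defect in \cite{GMP}, and we prove the version that we need. It is phrased in terms of graded reductions, as used in \cite{Te}.

Throughout the section $v$ is henselian, with valuation ring $T$ and maximal ideal $\mfm$, and $\Gamma=\QQ\otimes vK$.

\begin{lem}\label{orth}
Let $H$ be the henselization of $K(z)$ for the Gauss extension of $v$. Every finite-dimensional $K$-subspace $V$ of $H$ has a basis of elements of value $0$ whose residues are linearly independent over $k$.
\end{lem}

\begin{proof}
The valuation ring $\mc O_H$ is the henselization of the local ring $T[z]_{\mfm[z]}$. So $V$ lies in the fraction field of an \'etale $T[z]$-algebra $B\subseteq\mc O_H$. After inverting an element, we may assume that the centre $\mathfrak q$ of $\mc O_H$ is the only prime of $B$ over $\mfm[z]$. The ring $B_{\mathfrak q}$ is a valuation ring, being a local overring of the integral closure of $T[z]_{\mfm[z]}$ in the fraction field of $B$. As $H$ has value group $vK$, we may multiply $V$ by an element of value $0$ and assume $V\subseteq B\otimes_TK$.

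The smooth $k$-algebra $B/\mfm B$ has a point in a finite separable extension $k'/k$. Let $T'$ be the finite \'etale local $T$-algebra with residue field $k'$. It is a henselian valuation ring with value group $vK$, and the point lifts to $B\to T'$, say with $z\mapsto c$. Since $B$ is \'etale over $T[z]$, this map lifts uniquely to $\psi:B\to T'[\![y]\!]$ with $\psi(z)=c+y$.

For $b\in B$, the \'etale $T'[z]$-algebra $B\otimes_TT'$, its point and the element $b$ are all defined over a finitely generated subring of $T'$. This noetherian ring contains the coefficients of $\psi(b)$, so their values have a minimum $w'(b)$. As $k'[\![y]\!]$ is a domain, $w'(bb')=w'(b)+w'(b')$. On $T[z]$, the map $w'$ is the Gauss valuation. Since $B$ is algebraic over $T[z]$, it follows that $\psi$ is injective and that $w'$ is a valuation with centre $\mathfrak q$. Hence $w'$ is the valuation induced by $H$.

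Expanding in a $T$-basis of $T'$, we obtain $K$-linear forms $\lambda_1,\lambda_2,\ldots$ on $V$ such that the value of any $b\in V$ is $\min_rv(\lambda_r(b))$. If $V\neq0$, choose $b_1\in V$ of value $0$ and $r$ with $\lambda_r(b_1)\in T^\times$. By induction, $\ker\lambda_r$ has a basis as required. Adjoining $b_1$ gives one of $V$.
\end{proof}

\begin{lem}\label{project}
Let $\kappa'/\kappa$ be a finite extension of infinite fields. Let $Z$ be a finite-dimensional $\kappa'$-vector space, and let $Z_1,\ldots,Z_e$ be $\kappa$-subspaces of dimension at most $u$. There is a $\kappa'$-linear map $Z\to\kappa'^N$ with $N\leq1+u/[\kappa':\kappa]$ that is injective on each $Z_p$.
\end{lem}

\begin{proof}
Take a $\kappa'$-linear map that is injective on each $Z_p$, with $N$ minimal. We may assume $N>0$. Every $\kappa'$-line in $\kappa'^N$ meets the image of some $Z_p$ nontrivially, since otherwise we could divide by that line. So $\kappa'^N$ is covered by the images of the $\kappa$-bilinear maps $\kappa'\times Z_p\to\kappa'^N$. As $\kappa$ is infinite, one of them is dominant as a morphism of affine spaces over $\kappa$. Hence $N[\kappa':\kappa]\leq[\kappa':\kappa]+u$.
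\end{proof}

Fix $x\in F\setminus K$. Let $w_1,\ldots,w_s$ be all the extensions to $F$ of the Gauss valuation of $K(x)$, in any order. They belong to $\Omega$ and take values in $\Gamma$. We abbreviate the subscript $w_j$ to $j$ and put $n_j=[\kappa_j:k(\bar x)]$. Let $F_j$ be the henselization of $(F,w_j)$, and define the defect $\delta_j\geq1$ by $[F_j:K(x)^h]=\delta_je_jn_j$. By \cite[\S17]{En},
\begin{equation}\label{fund}
[F:K(x)]=\sum_{j=1}^s\delta_je_jn_j.
\end{equation}

Given $\eta_1,\ldots,\eta_s\in\Gamma$, put $\nu_j=w_j+\eta_j$ and $\nu=\min_j\nu_j$. For $\gamma\in\Gamma$ let
$$G_j^\gamma=\{a\in F\mid\nu_j(a)\geq\gamma\}\,/\,\{a\in F\mid\nu_j(a)>\gamma\}.$$
This is a $\kappa_j$-line if $\gamma\in\eta_j+w_jF$, and zero otherwise. It does not change when $F$ is replaced by $F_j$.

For a $K$-subspace $V\subseteq F$, let $V^\gamma$ be the image of $\{a\in V\mid\nu(a)\geq\gamma\}$ in $\prod_jG_j^\gamma$. Let $V_j^\gamma\subseteq G_j^\gamma$ consist of the $j$-th coordinates of those elements of $V^\gamma$ whose first $j-1$ coordinates vanish. Then $\sum_j\dim_kV_j^\gamma=\dim_kV^\gamma\leq\dim_KV$, and these dimensions depend only on the class of $\gamma$ modulo $vK$.

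\begin{prop}\label{defect}
Let $V\subseteq F$ be a finite-dimensional $K$-subspace, and put $u_j=\sum_{\gamma\in\Gamma/vK}\dim_kV_j^\gamma$. Then $\dim_KV\leq\sum_j\delta_ju_j$.
\end{prop}

\begin{proof}
Let $z=x^q$ and $\kappa=k(\bar z)$. For large $q$, all the maps $V_j^\gamma\otimes_k\kappa\to G_j^\gamma$ are injective. Indeed, only finitely many pairs $(j,\gamma+vK)$ matter. After identifying $G_j^\gamma$ with $\kappa_j$, the order at a zero of $\bar x$ is bounded on $V_j^\gamma\setminus\{0\}$. So for large $q$ the nonzero terms of a sum $\sum_ra_r\bar z^r$ with $a_r\in V_j^\gamma$ have distinct orders.

Fix such a $q$ and let $H$ be the henselization of $K(z)$. Then $[F_j:H]=q\delta_je_jn_j$ and $[\kappa_j:\kappa]=qn_j$. Put $W=V\otimes_KH$, and let $\pi_j:W\to F_j$ be the multiplication map. We claim:

\smallskip
$(*)$ \textit{If $0\neq a\in W$, then $\gamma=\min_j\nu_j(\pi_ja)$ is finite, and for the least $j$ attaining this minimum, the class of $\pi_ja$ in $G_j^\gamma$ lies in $\kappa V_j^\gamma$.}
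\smallskip

By Lemma \ref{orth}, we can write $a=\sum_ra_r\otimes h_r$, where the $h_r$ have value $0$ and $k$-linearly independent residues. Let $\gamma=\min_r\nu(a_r)$, and let $j$ be least such that $\nu_j(a_r)=\gamma$ for some $r$. Then $\nu_l(\pi_la)\geq\gamma$ for all $l$, strictly for $l<j$. The classes $[a_r]\in G_j^\gamma$ lie in $V_j^\gamma$ and are not all zero. So $\sum_r\bar h_r[a_r]$ is a nonzero element of $\kappa V_j^\gamma$. This proves $(*)$.

Let $\Delta=\sum_jw_jF$ and $\varepsilon=[\Delta:vK]$. For $r\geq1$ put $M=r\varepsilon$, and choose $\gamma_1,\ldots,\gamma_M\in\Delta$ representing each class modulo $vK$ exactly $r$ times. Fix $j$, and divide $\{1,\ldots,M\}$ into $\varepsilon/e_j$ blocks according to the class of $\gamma_l$ modulo $w_jF$. Let $I$ be a block. Call a nonzero $b\in F_j^I$ \textit{admissible} if, for $\beta=\min_{l\in I}(\nu_j(b_l)-\gamma_l)$, the class of each $b_l$ in $G_j^{\beta+\gamma_l}$ lies in $\kappa V_j^{\beta+\gamma_l}$. We construct an $F_j$-linear map
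$$\varphi_{j,I}:F_j^I\to F_j^N\qquad\text{with}\qquad N\leq1+\frac{ru_j}{qn_j}$$
whose kernel contains no admissible vector.

Choose $t_l\in F^\times$ for $l\in I$ such that $\beta_0=\nu_j(t_l)-\gamma_l$ is independent of $l$. Choose $y_1,\ldots,y_{e_j}\in F^\times$ whose values represent $w_jF/vK$, and put
$$Z_p=\prod_{l\in I}\,[t_ly_p]^{-1}\,\kappa V_j^{\nu_j(t_ly_p)}\subseteq\kappa_j^I.$$
As $l$ runs over $I$, the value $\nu_j(t_ly_p)$ runs $r$ times through the classes of $\eta_j+w_jF$ modulo $vK$. Hence $\dim_\kappa Z_p=ru_j$. An admissible $b$ can be scaled by $K^\times$ so that $\beta=\beta_0+w_j(y_p)$ for some $p$. Then $(b_l/t_ly_p)_l$ is integral and its residue is a nonzero element of $Z_p$. So we may take $\varphi_{j,I}(b)=\Phi\cdot(b_l/t_l)_l$, where $\Phi$ lifts the matrix given by Lemma \ref{project}.

Now let $0\neq a\in W^M$. Among the pairs $(j,l)$ minimizing $\nu_j(\pi_ja_l)-\gamma_l$, choose one with least $j$, and let $I$ be the block for $j$ that contains $l$. By $(*)$, the projection of $\pi_j(a)$ to $F_j^I$ is admissible. Thus the maps $\varphi_{j,I}$ together induce an injective $H$-linear map on $W^M$. Comparing dimensions over $H$ gives
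$$M\dim_KV\leq\sum_j\frac{\varepsilon}{e_j}\Bigl(1+\frac{ru_j}{qn_j}\Bigr)q\delta_je_jn_j=\varepsilon q\sum_j\delta_jn_j+M\sum_j\delta_ju_j.$$
Divide by $M$ and let $r\to\infty$.
\end{proof}

\section{The reduction of a normal model}\label{S:red}

We keep the notation of Section \ref{S:dim}. In particular $v$ is henselian. Unless stated otherwise, all $\eta_j$ are zero.

Let $A$ and $A'$ be the integral closures of $T[x]$ and $T[x^{-1}]$ in $F$. Then $A_K=A\otimes_TK$ and $A'_K=A'\otimes_TK$ are those of $K[x]$ and $K[x^{-1}]$. Let $\mc X=\Spec A\cup\Spec A'$ be the normalization of $\PP^1_T$ in $F$, which need not be of finite type. Let $Y$ be its special fibre with the reduced structure. Every extension $u$ of $v$ to $F$ has a centre $y\in Y$, and $k(y)\subseteq\kappa_u$. By composing valuations, every place $P$ of $F/K$ therefore specializes to a closed point of $Y$ whose residue field embeds into the residue field of the valued field $K(P)$.

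\begin{lem}\label{fibre}
We have $A=\{a\in A_K\mid\nu(a)\geq0\}$ and $\sqrt{\mfm A}=\{a\in A_K\mid\nu(a)>0\}$, and likewise for $A'$. The scheme $Y$ is a geometrically connected curve, finite over $\PP^1_k$. It has $s$ irreducible components $Y_1,\ldots,Y_s$, with function fields $\kappa_1,\ldots,\kappa_s$.
\end{lem}

\begin{proof}
Let $a\in A_K$ with $\nu(a)\geq0$, respectively $\nu(a)>0$. Then the non-leading coefficients of its minimal polynomial over $K(x)$ lie in $T[x]$, respectively in $\mfm[x]$. This gives one inclusion in each equality, and the other is clear.

Hence $\bar A=A/\sqrt{\mfm A}$ embeds into $\prod_j\kappa_j$. It is integral over $k[\bar x]$, and thus finite. The localization of $A$ at $T[x]\setminus\mfm[x]$ is $\bigcap_j\mc O_{w_j}$, which maps onto $\prod_j\kappa_j$ by weak approximation \cite[Theorem 3.2.7]{EP}. So $\bar A\otimes_{k[\bar x]}k(\bar x)=\prod_j\kappa_j$. The same holds for $A'$, and only connectedness remains to be shown.

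The structure sheaf of $\mc X$ is the filtered union of its finite quasi-coherent subalgebras over $\PP^1_T$. A sufficiently large one defines a finite $\PP^1_T$-scheme $\mc X_0$ such that $Y\to\mc X_0$ is a closed immersion. By lying-over, its image is the whole special fibre. Let $k'/k$ be finite separable, let $T'/T$ be the corresponding finite \'etale extension, and let $K'$ be the fraction field of $T'$. As $K$ is relatively algebraically closed in $F$, the ring $F\otimes_KK'$ is a field. So $\mc X_0\times_TT'$ is an integral scheme, proper over a henselian local ring. Its special fibre is connected by proper base change \cite[Tag 0A3S]{St}.
\end{proof}

Let $C_j$ be the normalization of $Y_j$. Degrees and Euler characteristics on $Y$ and $C_j$ are taken over $k$. Let $D$ be the pole divisor of $x$ in $F/K$, and let $D_j$ be that of $\bar x$ on $C_j$, so that $\deg D_j=n_j$. We write $L(\,\cdot\,)$ for Riemann--Roch spaces. We call the numbering of the $w_j$ \textit{connected} if each $Y_j$ with $j\geq2$ meets $Y_1\cup\ldots\cup Y_{j-1}$. By Lemma \ref{fibre}, there is a connected numbering starting with any given component.

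\begin{lem}\label{key}
Fix a connected numbering. Let $B$ be a divisor of $F/K$, and let $h\in F^\times$ and $N\geq1$ be such that $B'=NB+\dv(h)\geq0$. Put $\eta_j=w_j(h)/N$ and $V=L(mD-B)$. If $m$ is large, then
$$\dim_kV_j^\gamma\leq mn_j-f_j(g_j+i_j-1)$$
for all $j\geq2$ and all $\gamma\in\eta_j+w_jF$. This also holds for $j=1$ if some place in the support of $B'$ specializes to a point of $Y_1$.
\end{lem}

\begin{proof}
It suffices to treat one pair $(j,\gamma)$. Replacing $(h,N)$ by $(h^r,rN)$ for suitable $r$, we may assume that $N\gamma=v(c)$ with $c\in K^\times$. If $j\geq2$, let $y\in Y_j$ be a point lying on an earlier component. If $j=1$, let $y$ be the specialization in the hypothesis. Choose $Q\in C_j$ above $y$. Choose $t\in F$ with $\nu_j(t)=\gamma$, and let $\tau\in\kappa_j^\times$ be the residue of $t^Nh/c$.

Consider $a\in V$ representing a nonzero element of $V_j^\gamma$. Thus $\nu_l(a)\geq\gamma$ for all $l$, with strict inequality for $l<j$ and equality for $l=j$. The element $b=a^Nh/c$ lies in $L(NmD-B')$, and $w_l(b)=N(\nu_l(a)-\gamma)$ for all $l$. By Lemma \ref{fibre},
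$$b\in A\cap x^{Nm}A'=H^0(\mc X,\mc O(Nm)).$$
The zero set of this section is closed. It contains the support of $B'$ and all $Y_l$ with $l<j$, so it contains $y$. Pulling back to $C_j$, we find that $\tau\cdot(\overline{a/t})^N\in L(NmD_j-Q)$. Therefore
$$\overline{a/t}\in L(mD_j-B_j),\qquad\text{where }B_j=\bigl\lceil\tfrac1N(Q-\dv(\tau))\bigr\rceil$$
and coefficients are rounded up. The divisor $B_j$ does not depend on $a$ or $m$. Its degree is positive, hence at least $f_ji_j$. For large $m$, Riemann--Roch gives $\dim_kL(mD_j-B_j)=mn_j-\deg B_j+f_j(1-g_j)$, and the claim follows.
\end{proof}

For normal models over an excellent discrete valuation ring, the genus of the reduced special fibre is studied in \cite[\S3]{CCJS}. The next statement takes over the role that cohomological flatness has in \cite[Proposition 4.1]{GM}.

\begin{prop}\label{pa}
The arithmetic genus $1-\chi(\mc O_Y)$ of $Y$ is at most $g$.
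\end{prop}

\begin{proof}
For $\gamma\in\Gamma$, the modules $(A_K)^\gamma$ and $(A'_K)^\gamma$ both localize to $(A_K[x^{-1}])^\gamma$. They define a quasi-coherent sheaf $\mc F_\gamma$ on $Y$, and $\mc F_0=\mc O_Y$. Choose $N\geq1$ and $c\in K^\times$ with $N\gamma=v(c)$. If $a\in A_K$ and $\nu(a)\geq\gamma$, then $a^N/c\in A$. This confines the class of $a$ in $G_j^\gamma$ to a fixed fractional ideal of the integral closure of $k[\bar x]$ in $\kappa_j$. The same applies to $A'$, so $\mc F_\gamma$ is coherent.

Multiplication in $F$ induces pairings $\mc F_\gamma\otimes\mc F_{\gamma'}\to\mc F_{\gamma+\gamma'}$. If $\sigma$ is a nonzero global section of $\mc F_\gamma$, then $\sigma^N/c$ is a nonzero element of $H^0(Y,\mc O_Y)$. This ring is a field, since $Y$ is reduced, connected and projective. So $\sigma$ has an inverse in $H^0(Y,\mc F_{-\gamma})$. We conclude that for each $\gamma$,
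\begin{equation}\label{dich}
\mc F_\gamma\simeq\mc O_Y\qquad\text{or}\qquad\chi(\mc F_\gamma)\leq0.
\end{equation}

Choose a connected numbering with $\delta_1=\min_j\delta_j$. Let $V=L(mD)=A_K\cap x^mA'_K$ with $m$ large. For $\gamma\in w_jF$ put $c_j^\gamma=\dim_kV_j^\gamma-mn_j$, and for other $\gamma$ put $c_j^\gamma=0$. By Lemma \ref{key} with $B=0$ and $h=1$, we have $c_j^\gamma\leq0$ for $j\geq2$.

Moreover $V^\gamma\subseteq H^0(Y,\mc F_\gamma(m))$, and the direct image of $\mc F_\gamma$ on $\PP^1_k$ has rank at most $\sum_{j:\,\gamma\in w_jF}n_j$. Hence $\sum_jc_j^\gamma\leq\chi(\mc F_\gamma)$. Let $\gamma$ run over the finitely many classes in $\bigcup_jw_jF/vK$. By Riemann--Roch, Proposition \ref{defect}, \eqref{fund} and \eqref{dich},
$$1-g=\dim_KV-m[F:K(x)]\leq\sum_{j,\gamma}\delta_jc_j^\gamma\leq\delta_1\sum_\gamma\chi(\mc F_\gamma)\leq\delta_1r\,\chi(\mc O_Y),$$
where $r\geq1$ counts the classes with $\mc F_\gamma\simeq\mc O_Y$. If $\chi(\mc O_Y)\leq0$, this gives $1-g\leq\chi(\mc O_Y)$. Otherwise $1-g\leq1\leq\chi(\mc O_Y)$.
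\end{proof}

\section{Arithmetic genus inequalities}\label{S:ineq}

Let now $v$ be arbitrary. We first reduce (A), (B) and (C) to the setting of Section \ref{S:red}.

The henselization $K^h/K$ is separable algebraic. So $FK^h=F\otimes_KK^h$ is a function field of genus $g$ with field of constants $K^h$, and $i(FK^h)\leq i(F)$. For any extension $u$ of $v$ to $F$, the henselization of $(F,u)$ contains $K^h$ and hence $FK^h$. Thus $u$ extends to $FK^h$, compatibly with the valuation of $K^h$ and with the same residue field and value group. We may therefore assume that $v$ is henselian.

All summands are nonnegative, so it suffices to bound the sums over a finite subset of $\Omega$. The valuation rings of the $w\in\Omega$ are pairwise incomparable, because the groups $wF/vK$ are torsion. By weak approximation, some $x\in F$ has transcendental residue at each member of the finite subset. The subset is then contained in the set $\{w_1,\ldots,w_s\}$ attached to $x$. So it suffices to bound the sums over $w_1,\ldots,w_s$.

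\begin{thm}\label{index}
$\displaystyle\sum_{w\in\Omega}e_wf_w(g_w+i_w-1)\leq g+i(F)-1$.
\end{thm}

\begin{proof}
Let $B$ be a divisor of degree $i(F)$. By Riemann--Roch there are $N$ and $h$ such that $B'=NB+\dv(h)$ is effective and nonzero. Choose a connected numbering such that some place in the support of $B'$ specializes to a point of $Y_1$. For large $m$, Proposition \ref{defect} and Lemma \ref{key} give
$$m[F:K(x)]-i(F)+1-g\leq\sum_j\delta_je_j\bigl(mn_j-f_j(g_j+i_j-1)\bigr).$$
The terms in $m$ cancel by \eqref{fund}. As $\delta_j\geq1$, the statement follows.
\end{proof}

For the other two inequalities we use a graph. Let $Z$ be a finite set of closed points of $Y$ containing all non-regular points. The vertices are $w_1,\ldots,w_s$ and the points of $Z$. Each point $Q\in C_j$ above a point $y\in Z$ is an edge joining $w_j$ to $y$. This graph is connected by Lemma \ref{fibre}. For $y\in Z$ put $\kappa_y=k_y=k(y)$ and $f_y=[k(y):k]$. Then $k(Q)$ contains $k_u$ for both ends $u$ of an edge $Q$.

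Let $\pi:C=\bigsqcup_jC_j\to Y$ be the normalization. The stalk of $\pi_*\mc O_C/\mc O_Y$ at $y$ maps onto $\bigl(\prod_{Q\mapsto y}k(Q)\bigr)/k(y)$. Hence
\begin{equation}\label{normal}
\chi(\mc O_Y)\leq\sum_jf_j(1-g_j)+\sum_{y\in Z}\Bigl(f_y-\sum_{Q\mapsto y}\deg Q\Bigr).
\end{equation}
Fix a spanning tree and choose a vertex $r$ as its root. For a vertex $u\neq r$, let $Q_u$ be the first edge on the path from $u$ to $r$. These edges are distinct. So Proposition \ref{pa} and \eqref{normal} give
\begin{equation}\label{root}
\sum_jf_jg_j+\sum_{u\neq r}(\deg Q_u-f_u)\leq g-1+f_r.
\end{equation}
Each term $\deg Q_u-f_u$ is nonnegative, and for $u=w_j$ it is at least $f_j(d_j-1)$.

\begin{thm}\label{degree}
$\displaystyle\sum_{w\in\Omega}\mu(\kappa_w/k)\leq g+d_v(F)-1\leq\mu(F/K)$.
\end{thm}

\begin{proof}
Let $y\in Y$ be the centre of an extension of $v$ with residue degree $d_v(F)$. Then $y$ is a closed point of degree at most $d_v(F)$. Include $y$ in $Z$ and apply \eqref{root} with $r=y$.
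\end{proof}

\begin{thm}\label{real}
Suppose that $v$ is henselian and $F$ is real. For every $w_0\in\Omega^{\rm n}$,
$$\sum_{w\in\Omega}f_wg_w+\sum_{w\in\Omega^{\rm n}}f_w(d_w-1)\leq g+\tfrac12f_{w_0}d_{w_0}-1.$$
\end{thm}

\begin{proof}
We may assume that $w_0$ is one of $w_1,\ldots,w_s$. Let $\Sigma$ be the part of the left-hand side that comes from $w_1,\ldots,w_s$. Call a vertex $u$ real if $\kappa_u$ is real.

By the Artin--Lang theorem, $F/K$ has a place $P$ with $K(P)$ real. A henselian valuation on a real field has a real residue field. So $P$ specializes to a point $y$ with $k(y)$ real, and we include $y$ in $Z$.

Take $w_0$ as the root. On the path from $y$ to $w_0$ there is a real vertex $u$ whose successor is not real. Then $k(Q_u)$ is nonreal, since an edge with real residue field has two real ends. As $k_u$ is real, $\deg Q_u\geq2f_u$. Thus \eqref{root} gives
$$\Sigma-f_{w_0}(d_{w_0}-1)+f_u\leq g-1+f_{w_0}.$$
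Taking $u$ as the root instead gives $\Sigma\leq g-1+f_u$. Adding the two inequalities, we obtain $2\Sigma\leq2g-2+f_{w_0}d_{w_0}$.
\end{proof}

\begin{cor}\label{uniform}
Suppose that $k$ is perfect. Then $\sum_{w\in\Omega}f_wg_w\leq g$, and moreover:
\begin{enumerate}
\item If $w_0$ minimizes $f_w$ among the $w\in\Omega$ with $d_w\geq2$, then
$$\sum_{w\in\Omega}f_wg_w+\sum_{w\neq w_0}(d_w-1)\leq g.$$
In particular \eqref{old} holds, and it is strict when $d_v(F)=1$.
\item If $v$ is henselian and $F$ is real, then
$$\sum_{w\in\Omega}f_wg_w+|\Omega^{\rm n/r}|\leq\sum_{w\in\Omega}f_wg_w+\sum_{w\in\Omega^{\rm n/r}}\tfrac12d_w\leq g.$$
\end{enumerate}
\end{cor}

\begin{proof}
As $k$ is perfect, $Y$ is geometrically reduced, so $H^0(Y,\mc O_Y)=k$ by Lemma \ref{fibre}. Hence $\sum_jf_jg_j=h^1(\mc O_C)\leq h^1(\mc O_Y)\leq g$ by Proposition \ref{pa}. This shows that $b=g-\sum_wf_wg_w\geq0$.

(1) Let $\sigma=\sum_{w\neq w_0}(d_w-1)$. We may assume $\sigma\geq1$. Since $d_v(F)\leq f_{w_0}d_{w_0}$, Theorem \ref{degree} gives $f_{w_0}(\sigma-1)\leq b-1$, whence $\sigma\leq b$. The strictness is immediate from Theorem \ref{degree}.

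(2) Every $w\in\Omega^{\rm n/r}$ has $d_w\geq2$, and we may assume that there is some $w_0\in\Omega^{\rm n/r}$. Theorem \ref{real} gives
$$1+f_{w_0}\bigl(\tfrac12d_{w_0}-1\bigr)+\sum_{w\in\Omega^{\rm n/r}\setminus\{w_0\}}f_w(d_w-1)\leq b,$$
and the left-hand side is at least $\sum_{w\in\Omega^{\rm n/r}}\frac12d_w$.
\end{proof}

\section{Function fields with prescribed residue fields}

By a \textit{nodal curve} we mean a geometrically connected projective curve whose geometric singularities are ordinary double points. We use the following standard consequence of deformation theory, see \cite[\S1]{DM} and \cite[Chapter ``Moduli of Curves'']{St}.

\smallskip
$(\dagger)$ \textit{Let $Y$ be a nodal curve over a field $k$. There are a smooth $\ZZ$-scheme $S$, a flat projective family $\mc Y\to S$ of nodal curves and a point $b\in S(k)$ with $\mc Y_b\simeq Y$, such that the open locus of smooth curves is dense in each fibre of $S\to\Spec\ZZ$.}
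\smallskip

One may take for $S$ a neighbourhood of $Y$ in the Hilbert scheme of an embedding with $H^1(Y,\mc O(1))=0$.

\begin{lem}\label{lift}
Let $v$ be nontrivial and henselian, and let $Y$ be a nodal curve over $k$ of arithmetic genus $g$. There is a function field $F/K$ of genus $g$, with field of constants $K$, such that the function fields of the components of $Y$ are the residue fields of distinct elements of $\Omega_v(F)$. If $Y$ has a smooth rational point, then $F/K$ has a rational place.
\end{lem}

\begin{proof}
Use $(\dagger)$, and choose an \'etale map from a neighbourhood of $b$ in $S\times\Spec T$ to $\mathbb A^N_T$ that sends $b$ to the origin. By Hensel's lemma, the lifts of $b$ to $S(T)$ correspond to the points of $\mfm\times\ldots\times\mfm$. These are Zariski dense in $\mathbb A^N_K$, because $\mfm$ is infinite. So some lift gives a flat projective $T$-curve with special fibre $Y$ and smooth, geometrically connected generic fibre. Let $F$ be its function field.

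The local ring of this curve at the generic point of a component of $Y$ is a localization of an \'etale algebra over $T[z]_{\mfm[z]}$. It is therefore a valuation ring of $F$, and it has the required residue field. A smooth rational point of $Y$ lifts by Hensel's lemma.
\end{proof}

We build nodal curves over a perfect field $k$ as follows. Let $Q_1,\ldots,Q_r$ be distinct smooth closed points of a projective curve. Let $k'/k$ be a finite extension, with a $k$-embedding into each $k(Q_l)$. Form a chain of $r$ copies of $\PP^1_{k'}$ by identifying the point $\infty$ of each copy with the point $0$ of the next. By the primitive element theorem, the $l$-th copy has a closed point other than $0$ and $\infty$ whose residue field is $k'$-isomorphic to $k(Q_l)$. Identify this point with $Q_l$. We call this \textit{joining $Q_1,\ldots,Q_r$ over $k'$}. It creates only ordinary double points, and it changes $\chi(\mc O)$ by $[k':k]-\sum_l\deg Q_l$.

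Let $E_1,\ldots,E_s$ be function fields in one variable over $k$, repetitions allowed. We say that $F/K$ \textit{realizes} them if $K$ is relatively algebraically closed in $F$ and there are distinct $w_1,\ldots,w_s\in\Omega_v(F)$ with $\kappa_{w_j}\simeq_kE_j$.

\begin{thm}\label{converse}
Let $v$ be nontrivial and henselian, with $k$ perfect.
\begin{enumerate}
\item The fields $E_1,\ldots,E_s$ are realized by a function field of genus $g$ with a rational place if and only if $\sum_j\mu(E_j/k)\leq g$.
\item The least genus of a function field realizing $E_1,\ldots,E_s$ equals the least arithmetic genus of a reduced, geometrically connected projective curve over $k$ that has $E_1,\ldots,E_s$ as function fields of distinct components.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The condition is necessary by Theorem \ref{degree}. For the converse, note that $\mu=0$ for a rational function field and $\mu=1$ for the function field of an elliptic curve. Enlarging the family by such fields, we may assume that $s\geq1$ and $\sum_j\mu(E_j/k)=g$. On the smooth projective curve $C_j$ of $E_j$ choose a closed point $Q_j$ of least degree, and join $Q_1,\ldots,Q_s$ over $k$. The resulting curve $Y$ is geometrically connected, because every geometric component of $C_j$ contains a point above $Q_j$. It has a smooth rational point, and
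$$\chi(\mc O_Y)=1+\sum_j\bigl(\chi(\mc O_{C_j})-\deg Q_j\bigr)=1-g.$$
Now apply Lemma \ref{lift}.

(2) Suppose that a function field of genus $g$ realizes the $E_j$. Choose $x$ as in Section \ref{S:ineq}. By Lemma \ref{fibre} and Proposition \ref{pa}, the reduced special fibre is a curve of the stated kind with arithmetic genus at most $g$.

Conversely, let $Y$ be a curve of this kind. In its normalization, join the points above $y$ over $k(y)$, for each singular point $y$. The resulting curve $Y'$ maps onto $Y$ with geometrically connected fibres, so it is a nodal curve. By \eqref{normal} we have $\chi(\mc O_{Y'})\geq\chi(\mc O_Y)$. Apply Lemma \ref{lift} to $Y'$.
\end{proof}

\begin{prop}\label{ramified}
Let $K=k\ls t$ with $k$ of characteristic zero. Let $e_1,\ldots,e_s$ be positive integers with $\sum_je_j\,\mu(E_j/k)\leq g$. Then $E_1,\ldots,E_s$ are realized, with $e_{w_j}=e_j$, by a function field of genus $g$ with a rational place.
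\end{prop}

\begin{proof}
As before we may assume that $s\geq1$ and that equality holds, and we choose $C_j$ and $Q_j$. Regard $X_j=C_j\times_kk\ls{t^{1/e_j}}$ as a curve over $K$, and join the points above the $Q_j$ over $K$. This gives a nodal curve over $K$ of arithmetic genus $g$ with a smooth rational point. Apply $(\dagger)$ to it, and extend scalars to $K$.

The function field of $X_j$ embeds into $H_j=E_j\ls{t^{1/e_j}}$. This gives a point $\xi_j\in\mc Y(H_j)$ at which $\mc Y\to S$ is smooth. On an affine neighbourhood of the generic points of the $X_j$, choose for each $j$ finitely many regular functions with the following properties. They vanish at $\xi_l$ for $l\neq j$, and their values at $\xi_j$ are $t^{1/e_j}$ and a set of nonzero generators of $E_j/k$.

By the implicit function theorem, there are points $b'\in S(K)$ arbitrarily near $b$ with $\mc Y_{b'}$ smooth. For the same reason, if $b'$ is near enough, then $\mc Y_{b'}$ has a rational point and $H_j$-points $\xi'_j$ as near to $\xi_j$ as we wish. The values of the chosen functions at $\xi'_j$ then include a uniformizer of $H_j$ and units whose residues generate $E_j/k$. So $\xi'_j$ is not algebraic over $K$, and it embeds $F=K(\mc Y_{b'})$ into $H_j$. The induced valuation $w_j$ has residue field $E_j$ and ramification index $e_j$. These units have positive value at $w_l$ for $l\neq j$, so the $w_j$ are distinct.
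\end{proof}

For $k=\RR$ or $\mathbb C$ we always have $i(E)=d(E)$. So for curves with a rational point over $\RR\ls t$ or $\mathbb C\ls t$, inequality (A) is the only restriction on the pairs $(\kappa_w,e_w)$. Over other fields, (A) and (B) cannot be merged.

\begin{ex}\label{nomerge}
Let $K=\QQ\ls t$, $p=x^3-x+1$, $q=-(x^3-x+4)$ and $F=K(x)(\sqrt{tp},\sqrt{tq})$. The three quadratic subextensions of $F/K(x)$ have genus $1$, $1$ and $2$, so $g=4$. The place above $x=\infty$ has degree $2$. The Gauss valuation extends to $w\in\Omega$ with $e_w=2$ and $\kappa_w=\QQ(x)(\sqrt{pq})$, which has genus $2$. The polynomial $pq$ has leading coefficient $-1$ and is congruent to $-1$ modulo $3$ on $\ZZ_3$. So the residue curve has no $\QQ_3$-point, and $d_w=2$. Thus $e_w\,\mu(\kappa_w/\QQ)=6$, whereas $\mu(F/K)\leq5$.
\end{ex}

\section{Optimal bounds on sums of squares}

We write $s(E)$ for the level and $p(E)$ for the Pythagoras number of a field $E$. Fix $\ell\geq2$. As in \cite[Theorem 5.3]{GM}, let $k$ be a field of characteristic zero such that $p(E)\leq2^\ell$ for every function field in one variable $E/k$. By Pfister's theorem, $k=\RR(X_1,\ldots,X_{\ell-1})$ is an example.

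Put $K_j=k\ls{t_1}\ldots\ls{t_j}$ and $K=K_n$. For $0\leq j<n$, let $v_j$ be the natural henselian valuation on $K$ with residue field $K_j$. For any field $L$ of characteristic zero, $p(L(X))\leq2^\ell$ holds if and only if all nonreal finite extensions of $L$ have level at most $2^{\ell-1}$, see \cite[Theorem 3.5]{BVG}. Hence, by Hensel's lemma,
\begin{equation}\label{level}
s(L)\leq2^{\ell-1}\quad\text{for every nonreal algebraic extension $L$ of any $K_j$,}
\end{equation}
and $p(K_j(X))\leq2^\ell$. For a function field in one variable $F/K$, let $N_j(F)$ be the number of $w\in\Omega_{v_j}(F)$ with $s(\kappa_w)=2^\ell$.

\begin{lem}\label{upper}
$\rho_\ell(F)\leq N_0(F)+\ldots+N_{n-1}(F)$.
\end{lem}

\begin{proof}
For $n=0$ this is the hypothesis on $k$. For $n\geq1$, since $p(K_{n-1}(X))\leq2^\ell$, we have by \cite[Lemma 5.2]{GM} that
$$\rho_\ell(F)\leq N_{n-1}(F)+\sum_{w\in\Omega_{v_{n-1}}(F)}\rho_\ell(\kappa_w).$$
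Composing valuations gives $\sum_wN_j(\kappa_w)\leq N_j(F)$ for $j<n-1$. The claim follows by induction on $n$.
\end{proof}

The next lemma is a variant of the lower bounds in \cite{BGVG,MF}.

\begin{lem}\label{lower}
Let $n\geq1$. Let $E/k$ be a function field in one variable of level $2^\ell$, and let $E'$ be the fraction field of $E\otimes_kK_{n-1}$. If distinct $w_1,\ldots,w_m\in\Omega_{v_{n-1}}(F)$ have residue field $E'$, then $\rho_\ell(F)\geq nm$.
\end{lem}

\begin{proof}
The inclusion $E'\subseteq E\ls{t_1}\ldots\ls{t_{n-1}}$ gives a valuation on $E'$ with value group $\ZZ^{n-1}$ and residue field $E$. Composing with $w_j$, we obtain a valuation $u_j$ on $F$ with value group $\ZZ^n$ and residue field $E$. As $s(E)=2^\ell$, the homomorphism
$$F^\times\to\prod_{j=1}^mu_jF/2u_jF\simeq(\ZZ/2\ZZ)^{nm}$$
is trivial on sums of $2^\ell$ squares. It remains to show that it is surjective on sums of $2^\ell+1$ squares.

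Normalize the $w_j$ to have value group $\ZZ$. In each completion, $-1$ is a sum of $2^\ell$ squares. By approximation, there is a sum $\sigma$ of $2^\ell$ squares in $F$ with $w_j(1+\sigma)\geq3$ for all $j$. Again by approximation, any element of the target is the image of some $a\in F$ with $w_j(a)\in\{1,2\}$ for all $j$. Then $(1+a)^2+\sigma=2a+a^2+(1+\sigma)$ has the same image as $a$.
\end{proof}

Let $\mu_\ell(k)$ be the least value of $\mu(E/k)$ for a function field in one variable $E/k$ of level $2^\ell$, or $\infty$ if there is no such field. If $\mu(E/k)=0$, then $E$ is rational over its field of constants. Hence $\mu_\ell(k)\geq1$ by \eqref{level}.

\begin{thm}\label{general}
For every function field in one variable $F/K$ of genus $g$ with field of constants $K$,
$$\rho_\ell(F)\leq n\left\lfloor\frac{g+d(F)-1}{\mu_\ell(k)}\right\rfloor.$$
For all $n$ and $g$, equality holds for some $F$ with $d(F)=1$.
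\end{thm}

\begin{proof}
We show by induction on $j$ that $\mu(E/K_j)\geq\mu_\ell(k)$ for every function field in one variable $E/K_j$ of level $2^\ell$. For $j=0$ this is the definition. Let $j\geq1$. The field of constants $L$ of $E$ is complete for a discrete valuation. Let $\lambda$ be its residue field.

By \cite[Theorem 3.1]{CTPS}, an anisotropic quadratic form of dimension at least $3$ over $E$ remains anisotropic over the completion at some discrete valuation $w$. Apply this to $2^\ell\times\langle1\rangle$. The restriction of $w$ to $L$ is trivial or equivalent to the given valuation, see \cite[\S2]{BGVG}. We obtain $s(\kappa_w)=2^\ell$. By \eqref{level}, the field $\kappa_w$ is algebraic over neither $K_j$ nor $K_{j-1}$. So $w$ is a residually transcendental extension of the valuation of $L$. By Theorem \ref{degree} and induction,
$$\mu(E/K_j)=[L:K_j]\,\mu(E/L)\geq[\lambda:K_{j-1}]\,\mu(\kappa_w/\lambda)=\mu(\kappa_w/K_{j-1})\geq\mu_\ell(k).$$

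Theorem \ref{degree} for $v_j$ now gives $N_j(F)\leq(g+d(F)-1)/\mu_\ell(k)$, and Lemma \ref{upper} gives the bound.

For equality we may assume that $n\geq1$ and $m=\lfloor g/\mu_\ell(k)\rfloor\geq1$. Take $E/k$ attaining $\mu_\ell(k)$, and let $E'$ be as in Lemma \ref{lower}. Then $\mu(E'/K_{n-1})\leq\mu_\ell(k)$. By Theorem \ref{converse}, some $F$ of genus $g$ with a rational place realizes $m$ copies of $E'$. By Lemma \ref{lower}, $\rho_\ell(F)\geq nm$.
\end{proof}

\begin{thm}\label{four}
Let $k=\RR(X_1,\ldots,X_{\ell-1})$ with $\ell\geq2$, and let $F/K$ be a function field in one variable of genus $g$. Then
$$\rho_\ell(F)\leq n\left\lfloor\frac{g+1}2\right\rfloor,\qquad\text{and}\qquad\rho_\ell(F)\leq n\left\lfloor\frac g2\right\rfloor\ \text{ if $F$ is real.}$$
For $\ell=2$ and all $n$ and $g$, the first bound is attained by a nonreal field and the second by a real field.
\end{thm}

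\begin{proof}
Let $w\in\Omega_{v_j}(F)$ with $s(\kappa_w)=2^\ell$. By \eqref{level}, the field $k_w$ is real, so $w\in\Omega^{\rm n/r}$ and $d_w\geq2$. We claim that $g_w\geq1$.

Otherwise $\kappa_w$ is the function field of a conic $\langle1,a,b\rangle$ over $k_w$. Since $\kappa_w$ is nonreal, $a$ and $b$ are totally positive. The field $k_w$ is isomorphic to an iterated Laurent series field over a real finite extension $\lambda$ of $k$. So after multiplying by squares, we may assume that $a$ and $b$ are sums of squares in $\lambda$. The $\ell$-fold Pfister forms $2^{\ell-2}\times\langle1,a,b,ab\rangle$ and $2^\ell\times\langle1\rangle$ then have the same signatures, so they differ by a torsion element of $I^\ell\lambda$. By the Tsen--Lang theorem $I^\ell\lambda(\sqrt{-1})=0$, and therefore $I^\ell\lambda$ is torsion-free \cite[Corollary 35.27]{EKM}. So the two forms are isometric. Thus $2^\ell\times\langle1\rangle$ is isotropic over $\kappa_w$, which contradicts $s(\kappa_w)=2^\ell$.

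The valuation $v_j$ extends uniquely to the field of constants of $F$, and we apply Corollary \ref{uniform} over that field. Each $w$ as above contributes at least $2$. We get $2N_j(F)\leq g+1$, and $2N_j(F)\leq g$ if $F$ is real. The bounds follow from Lemma \ref{upper}.

Now let $\ell=2$, $k=\RR(X)$ and $n\geq1$. We adapt the examples given for $\ell=1$ in \cite{MF,GM}. The Motzkin polynomial
$$M(X,Z)=1+X^2Z^4+X^4Z^2-3X^2Z^2$$
is a sum of four but not of three squares in $\RR(X,Z)$, by \cite{CEP}. Hence $E=k(Z)(\sqrt{-M(X,Z)})$ has level $4$, see \cite[Chapter XI, \S2]{Lam}. Let $F/K$ be the function field of
$$Y^2=-h(Z)\prod_{j=1}^mM(X,t_n^jZ),$$
where $h$ and $m$ are chosen according to the following table.
$$\begin{array}{c|cccc}
h&1&Z^2+1&Z^2-1&Z^4-1\\\hline
g&2m-1&2m&2m&2m+1\\
F&\text{nonreal}&\text{nonreal}&\text{real}&\text{real}
\end{array}$$
Each factor on the right-hand side is separable in $Z$, and roots of different factors have different $t_n$-adic values. This gives the stated genus. In the first two cases $-Y^2$ is a sum of squares. In the last two there is a rational place above $Z=1$.

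For $1\leq j\leq m$, consider the Gauss extension of $v_{n-1}$ with respect to $U=t_n^jZ$. After scaling by even powers of $t_n$, the factor $h$ has residue $U^{\deg h}$. The factors of index less than $j$ have residue $X^2U^4$, and those of index greater than $j$ have residue $1$. All these residues are squares. So the Gauss valuation extends to $F$ with residue field $K_{n-1}(U)(\sqrt{-M(X,U)})\simeq E'$. These $m$ valuations are distinct, and Lemma \ref{lower} gives $\rho_2(F)\geq nm$. In each of the four cases this equals the upper bound.
\end{proof}

In particular, over $\RR(X)\ls{t_1}\ldots\ls{t_n}$ with $n\geq1$, no nonreal function field has $\rho_2=n(g+1)$, and a real one has $\rho_2=ng$ only when $g=0$. This answers \cite[Question 5.6]{GM}.

\end{document}
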